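\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\pt}{[{\rm pt}]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Chow rings and $K$-theory of flag varieties]
{Chow rings and $K$-theory of versal complete flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide for which split simply connected groups the Chow ring of the versal complete flag variety is the graded ring of its $K$-theory, leaving only the case $E_7$ open. For $Spin(m)$ this happens exactly when $m\le 12$, and it does not happen for $E_8$. We also compute the mod $2$ Chow rings for products of groups of type $(I)$.
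\end{abstract}

\section{Introduction}

Fix a field $k$ of characteristic zero. Let $G$ be a compact connected semisimple Lie group of rank $\ell$ with maximal torus $T$. We write $G_k\supset B_k$ for the corresponding split group and a Borel subgroup, and $\bG$ for a versal $G_k$-torsor. The versal flag variety is $X=X_G=\bG/B_k$, and $\bar X$ is its split form. The ring $CH^*(X)$ is a quotient of $S(t)=CH^*(BB_k)=\bZ[t_1,...,t_\ell]$.

Yagita [Ya1] determined $CH^*(X)/p$ for $(SO(2\ell+1),2)$, recovering a result of Petrov, and for the groups of type $(I)$. At $p=2$ the latter are $G_2$, $F_4$, $E_6$ and $Spin(m)$ with $7\le m\le 10$. For them his result reads
\begin{equation}\label{typeI}
CH^*(X)/2\cong S(t)/(2,\ b_1^2,\ b_1b_2,\ b_2^2,\ b_3,...,b_\ell),
\end{equation}
with suitable transgression images $b_i$. For the larger spin groups, $E_7$ and $E_8$ he obtained lower bounds.

In the computed cases the Chow ring can be read off from $K$-theory: the canonical surjection
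\[ \varphi: CH^*(X)\twoheadrightarrow gr^*K(X) \]
onto the graded ring of the topological filtration is bijective. The target is computable for every $G$, since this filtration is the $\gamma$-filtration [Ka4]. Karpenko conjectured that $\varphi$ is always bijective [Ka1], which would extend these computations to all groups. He proved this for the types $A$ and $C$ [Ka2], for $G_2$, $F_4$ and simply connected $E_6$ [Ka1], and for $Spin(m)$ with $m\le12$ [Ka3].

The conjecture is the same for $Spin(2\ell+1)$ and $Spin(2\ell+2)$ ([Ba-Ka], Proposition 2.16). It is known to fail for $\ell=8,9$ (Yagita [Ya2]), for $\ell=10$ (Baek--Karpenko [Ba-Ka]), for $\ell=2^j\ge 8$ (Baek--Devyatov [Ba-De]), and for $\ell=7,13,14,15$ (Petrov--Wohlschlager--Zolotarev [Pe-Wo-Zo]). To our knowledge the remaining spin groups, $E_7$ and $E_8$ were undecided.

A simply connected simple group is \emph{special} if its split form is $SL_n$ or $Sp_{2n}$. Our main result is the following.

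\begin{thm}\label{main}
Let $G$ be simply connected, and let $G'$ be the product of its non-special simple factors. Assume $G'\ne E_7$. Then $\varphi$ is an isomorphism if and only if $G'$ is trivial or is one of
\[ G_2,\quad F_4,\quad E_6,\quad Spin(m)\ \ (7\le m\le 12).\]
In particular, $CH^*(X)\cong gr^*K(X)$ via $\varphi$ for $Spin(m)$ if and only if $m\le12$.
\end{thm}

{\bf Remark.} The ``if'' part is Karpenko's. The groups $Spin(15)$ and $Spin(16)$ are taken from [Pe-Wo-Zo], where a computer is used. All other failures are proved below, without machine computation. We are unable to decide the case $G'=E_7$.

The failures have two different sources. The first is a K\"unneth formula, which also extends (\ref{typeI}) beyond simple groups.

\begin{thm}\label{kun}
Let $G$ be any semisimple group and let $H$ be of type $(I)$ at $p=2$. Then
\[ CH^*(X_{G\times H})_{(2)}\cong CH^*(X_G)_{(2)}\otimes CH^*(X_H)_{(2)}.\]
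In particular, for a product $H_1\times...\times H_r$ of such groups,
\[ CH^*(X)/2\cong S(t)/\bigl(2,\ b_i^{(s)}b_j^{(s)},\ b_n^{(s)}\ \big|\
1\le i,j\le 2<n\le rank(H_s),\ 1\le s\le r\bigr),\]
where the $b_i^{(s)}$ are the elements $b_i$ of the factor $H_s$.
\end{thm}

Yagita observed that the corresponding K\"unneth map for the graded $K$-theory of Rost motives has a kernel [Ya3]. So Theorem \ref{kun} produces cycles that $K$-theory does not see. It also shows that for $G_2\times G_2$ the restriction $\Omega^*(X)\to\Omega^*(\bar X)$ in algebraic cobordism is not injective (Corollary \ref{omega}). Its injectivity is a conjecture of Yagita [Ya2], listed as open for semisimple groups in [Pe-Wo-Zo].

The same cycle occurs for $Spin(13)$, where Karpenko's conjecture was expected to hold [Pe-Wo-Zo].

\begin{thm}\label{thirteen}
Let $Y$ be the versal maximal orthogonal Grassmannian for $Spin(13)$. Let $c_i$ be the Chern classes of its dual tautological bundle, and write $c_1=2e$. Then the kernel of $\varphi$ on $CH^5(Y)_{(2)}$ contains an element congruent to $c_2c_3$ modulo the ideal $(2,e)$, and $c_2c_3\notin(2,e)$.
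\end{thm}

The second source is $v_2$-torsion in the cokernel of the restriction map, an obstruction introduced in [Pe-Wo-Zo]. We use the form $h^*$ of $BP\langle2\rangle^*$ attached to the elliptic curve $y^2+a_1xy+a_3y=x^3$, so that $a_1$ and $a_3$ play the roles of $v_1$ and $v_2$. Let $t(G)$ be the torsion index. A class on $\bar X$ is \emph{rational} if it comes from $X$.

\begin{thm}\label{point}
Let $(G,\kappa)$ be one of
\[ \bigl(Spin(2\ell+1),\ t(G)/2\bigr)\ \ with\ \ell\ge8,\qquad
\bigl(E_8,\ a_1^5+216a_1^2a_3\bigr).\]
Then $\kappa\pt\in h^*(\bar X)$ is not rational, but $a_3^n\kappa\pt$ is rational for large $n$. Consequently $\varphi$ is not injective.
\end{thm}

We do not look for these rational classes explicitly. We invert $a_3$, after which the cokernel of restriction has very few generators over the ring of rational classes. The generators are then annihilated by means of a linear recursion for the spin groups, and by means of theta functions for $E_8$.

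Sections 2 and 3 collect facts on $G/T$ and on versal flag varieties. Theorem \ref{kun} is proved in \S4. Orthogonal Grassmannians are recalled in \S5, and $Spin(13)$ is treated in \S6. The theory $h^*$ is set up in \S7 and applied to the spin groups in \S8 and to $E_8$ in \S9. In \S10 we treat products and prove Theorem \ref{main}.

\section{Lie groups $G$ and the flag manifolds $G/T$}

Throughout, $p=2$, and Chow rings are graded by codimension. We have $CH^*(\bar X)=H^{2*}(G/T)$ and $\Omega^*(\bar X)=MU^{2*}(G/T)$. The ring
\[ P(y)=CH^*(\bar X)/(2,t_1,...,t_\ell)\]
embeds in $H^*(G;\bZ/2)$. Over $P(y)$, the ring $H^*(G;\bZ/2)$ is generated by classes of odd degree that are transgressive in the fibering $G\to G/T\to BT$ ([Tod], [Ya1] \S2). Let $Q_n$ be the Milnor operations and put $v_0=2$.

\begin{lemma}[{[Ya1], Lemma 3.1 and Corollary 3.2; [Tod] for $n=0$}]\label{trans}
Suppose that a class $x\in H^{odd}(G;\bZ/2)$ transgresses to $b\in S(t)$ modulo $2$. Let $\tilde b\in BP^*(BT)$ lift $b$. Then $\tilde b=\sum_{n\ge0}v_ny(n)$ in $BP^*(G/T)$, where the image of $y(n)$ in $P(y)$ is $Q_nx$.
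\end{lemma}

Now let $G$ be simply connected, simple and non-special. There is a homomorphism $G_2\to G$ of Dynkin index one. Hence the generator $x_3\in H^3(G;\bZ/2)$ has $x_3^2\ne0$. It transgresses to the basic invariant quadratic form $b_1=\sum_{i\le j}q_{ij}t_it_j$.

Let $L_\chi$ be the line bundle of a character $\chi$. We set
\begin{equation}\label{V}
V=\sum_{i\le j}q_{ij}(L_{t_i}-1)(L_{t_j}-1)=\sum_\chi n_\chi L_\chi,\qquad
p_j=\sum_\chi n_\chi\chi^j\in S(t).
\end{equation}
Then $p_1=0$ and $p_2=2b_1$, and $b_1$ vanishes on $\bar X$.

\begin{lemma}\label{pthree}
For any virtual representation $V$ of $T$ with $p_1=0$ and $p_2=2b_1$, the class $p_3$ is divisible by $2$ in $CH^3(\bar X)$. The image of $p_3/2$ in $P(y)$ is $x_3^2$.
\end{lemma}
\begin{proof}
We have $c_1(V)=0$, $c_2(V)=-b_1$ and $p_3=3c_3(V)$. By the Wu formula, $p_3\equiv Sq^2b_1$ modulo $2$. This is the transgression of $Sq^2x_3$. Apply Lemma \ref{trans} with $n=0$, noting that $Sq^1Sq^2x_3=x_3^2$.
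\end{proof}

\section{Versal flag varieties}

The torsor $\bG$ is the generic fiber of $GL_N\to GL_N/G_k$. Neither the Chow ring of $X$ nor the validity of the conjecture depends on the embedding [Ka1]. We use the following facts.

(V1) The rings $CH^*(X)$ and $\Omega^*(X)$ are generated, over their coefficient rings, by the first Chern classes of the $L_\chi$ ([Ka1], Lemma 2.1; [Ya1], Theorem 4.3).

(V2) The gcd of the degrees of the closed points of $X$ is $t(G)$ [To2].

(V3) If $G$ is simply connected, then $K(X)=K(\bar X)$, and this ring is generated by the $L_\chi$ ([Pa], [St]). For every twisted flag variety, restriction is injective on $K$-theory [Pa].

We write $F^i$ for the topological filtration of $K(X)$ and $\bar F^i$ for that of $K(\bar X)$. Thus $\bar F^i/\bar F^{i+1}=CH^i(\bar X)$.

\begin{lemma}\label{spec}
Let $P\subset G_k$ be a special parabolic subgroup, for example $B_k$. Let $\bG'$ be a $G_k$-torsor over any extension field of $k$. Then $CH^*(BP)\to CH^*(\bG'/P)$ factors through the quotient $CH^*(\bG/P)$.
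\end{lemma}
\begin{proof}
The map $CH^*(BP)\to CH^*(\bG/P)$ is onto by [Ka1]. An element of its kernel vanishes over some dense open subset of $GL_N/G_k$. By versality, $\bG'$ is the fiber over a point of this subset. Now pull back to that fiber.
\end{proof}

In particular, a homomorphism $H\to G$ respecting Borel subgroups induces a ring map $CH^*(X_G)\to CH^*(X_H)$.

\section{A K\"unneth formula for the Rost motive}

Let $K$ be a field of characteristic zero, and let $F=K(a,b,c)$ with $a,b,c$ indeterminates. Let $R$ be the Rost motive of the Pfister form $\nu=\langle\!\langle a,b,c\rangle\!\rangle$ over $F$. It is a direct summand of the motive of the quadric
\begin{equation}\label{quadric}
x_0^2-ax_1^2-b(x_2^2-ax_3^2)=cx_4^2,
\end{equation}
and the motive of the quadric $\nu=0$ is a sum of Tate twists of $R$ [Ro].

\begin{lemma}\label{Gm}
Let $W$ be a scheme of finite type over a field $K$, and let $W\to\bG_m=Spec\,K[a^{\pm1}]$ be a morphism. Suppose that $\bG_m$ acts on $W$ compatibly with the action $\lambda\cdot a=\lambda^2a$ on the base. Then restriction from $W$ to the generic fiber is an isomorphism on Chow groups.
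\end{lemma}
\begin{proof}
By localization, it suffices to show that a cycle $\gamma$ on a closed fiber $W_s$ is zero in $CH_*(W)$. The action map $\bG_m\times W_s\to W$ is a base change of the finite map $\bG_m\times s\to\bG_m$, so it is finite. It pushes $[1]\times\gamma$ forward to $\gamma$. But $[1]\times\gamma$ is rationally trivial, being cut out by the function $\lambda-1$.
\end{proof}

\begin{prop}\label{rost}
For every smooth projective $K$-variety $Z$, the external product
\[ CH^*(Z)\otimes CH^*(R)\to CH^*(Z_F\otimes R)\]
is an isomorphism.
\end{prop}
\begin{proof}
The map commutes with correspondences. So we may replace $R$ by the quadric (\ref{quadric}).

Let $\mathcal Q\subset\bG_m^3\times\bP^4$ be the $K$-variety defined by the same equation. Each of $a,b,c$ can be multiplied by $\lambda^2$, the other two staying fixed, if suitable coordinates $x_i$ are divided by $\lambda$. Apply Lemma \ref{Gm} to $a$, then to $b$, then to $c$. It shows that $\mathcal Q$ and $Z\times\mathcal Q$ have the same Chow groups as their generic fibers over $\bG_m^3$. It remains to prove $CH_*(Z\times\mathcal Q)=CH_*(Z)\otimes CH_*(\mathcal Q)$.

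This formula holds for linear schemes ([Jo], [To3]). These form the smallest class that contains the affine spaces and has the following property: if two of a scheme, a closed subscheme and its complement belong to the class, then so does the third. We check that $\mathcal Q$ is linear.

Put $n_1=x_0^2-ax_1^2$ and $n_2=x_2^2-ax_3^2$. In $\bG_m\times\bP^3$ consider the loci $n_1=0$, $n_2=0$ and $n_1=n_2=0$. Stratify each by the vanishing of the coordinates. Every stratum is a disjoint union of split tori. Indeed, $n_1=0$ means $x_0=x_1=0$ or $a=(x_0/x_1)^2$, and likewise for $n_2$. So these loci are linear, and so is the locus $n_1n_2\ne0$.

The variety $\Sigma=\{n_1=bn_2\}\subset\bG_m^2\times\bP^3$ is the union of $\{n_1=n_2=0\}\times\bG_m$ and a copy of $\{n_1n_2\ne0\}$. Hence it is linear. The same argument with $\bA^4$ in place of $\bP^3$ shows that the affine cone $\hat\Sigma$ is linear. Finally, the part $x_4=0$ of $\mathcal Q$ is $\Sigma\times\bG_m$, and the part $x_4\ne0$ is the complement of $\hat\Sigma$ in $\bG_m^2\times\bA^4$.
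\end{proof}

We recall the cobordism of a non-split Rost motive $R$ of a $3$-fold Pfister form ([Vi-Ya]; [Ya1], Theorem 4.6). In the $BP$-version of $\Omega^*$, restriction is injective, with image
\begin{equation}\label{VY}
BP^*\oplus(2,v_1)y\ \subset\ BP^*\oplus BP^*y,\qquad {\rm codim}\,y=3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{kun}]
We localize at $2$. The external product is onto by (V1).

Let $K$ be the field of definition of $X_G$. Let $X'$ be the flag variety of the $H$-torsor induced from the $G_2$-torsor of $\nu$ over $K(a,b,c)$. Both $X_H$ and $X'$ have $J$-invariant $(1)$. So each of their motives is a sum of Tate twists of a non-split Rost motive, with the same twists, and for $X'$ this motive is $R$ ([Pe-Se-Za]; [Ya1], \S4).

By (\ref{VY}), the cobordism rings of $X_H$ and $X'$ embed in $\Omega^*(\bar X_H)$, with the same finite index in each degree. By (V1) the first image lies in the second. So they are equal, and the map $CH^*(X_H)\to CH^*(X')$ of Lemma \ref{spec} is bijective. By Proposition \ref{rost}, the composite
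\[ CH^*(X_G)\otimes CH^*(X_H)\to CH^*(X_{G\times H})\to CH^*(X_G\times X')\]
is then bijective. Hence the first map is injective. The presentation follows from (\ref{typeI}) by induction on $r$.
\end{proof}

\begin{cor}\label{omega}
For $G_2\times G_2$, the restriction $\Omega^*(X)\to\Omega^*(\bar X)$ is not injective.
\end{cor}
\begin{proof}
By (\ref{VY}) there are classes $f,g$ on $X_{G_2}$ that restrict to $v_1y$ and $2y$ and are nonzero in $CH^*(X_{G_2})/2$. The class $f\times g-g\times f$ restricts to zero. Its image in $CH^5(X)/2$ is nonzero by Theorem \ref{kun}.
\end{proof}

\section{The maximal orthogonal Grassmannian}

Take any $Spin(2\ell+1)$-torsor. Let $Y$ be the variety of $\ell$-dimensional isotropic subspaces of the associated quadratic form, and let $U$ be the tautological bundle. The complete flag variety is the flag bundle of $U$ over $Y$. Put $c_i=c_i(U^\vee)$. Then $c_1=2e$ with $e\in CH^1(Y)$, and $c(U)c(U^\vee)=1$.

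By [El-Ka-Me], \S86, the group $CH^*(\bar Y)$ is free on the square-free monomials in the special Schubert classes $e_1,...,e_\ell$. On $\bar Y$ we have $e=e_1$, $c_i=2e_i$ and
\begin{equation}\label{rel}
e_i^2-2e_{i-1}e_{i+1}+2e_{i-2}e_{i+2}-...+(-1)^ie_{2i}=0,
\end{equation}
where $e_j=0$ for $j>\ell$.

Consider a theory obtained from $\Omega^*$ by changing coefficients to a torsion-free ring. Write its $2$-series as $[2](x)=x\sum_{j\ge0}d_jx^j$. The bundle $\pi:\bP(U)\to Y$ maps to the quadric of the form. Let $\xi$ be the hyperplane class. On the split quadric, let $l$ be the class of a maximal linear subspace. We put
\[ \tilde c_i=\pi_*(\xi^{\ell+i-1})\ \ on\ Y,\qquad
z_i=\pi_*(\xi^{i-1}l)\ \ on\ \bar Y\qquad(i\ge1).\]
These classes lift $c_i$ and $e_i$, and $z_i=0$ for $i>\ell$. The next formula is a variant of the one for Chern classes in [Pe-Wo-Zo], \S4.

\begin{lemma}\label{lin}
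On $\bar Y$ we have $\tilde c_i=\sum_{j\ge0}d_jz_{i+j}$ for all $i\ge1$.
\end{lemma}
\begin{proof}
Push-forward from the split quadric to $\bP^{2\ell}$ is injective, since it is so on Chow groups. It sends both $\xi^\ell$ and $\sum d_j\xi^jl$ to $[2](\xi)\xi^\ell$. So these two classes are equal. Multiply by $\xi^{i-1}$, pull back to $\bP(U)$ and apply $\pi_*$.
\end{proof}

\section{The spin group $Spin(13)$}

In this section $\ell=6$, the variety $Y$ is versal, and everything is localized at $2$. Theorem \ref{thirteen} follows from Lemmas \ref{Kside} and \ref{Cside}.

\begin{lemma}\label{Kside}
Put $\beta=c_2-2e^2$. Then $\varphi(\beta c_3-\lambda e\beta^2)=0$ for some $\lambda\in\bZ_{(2)}$.
\end{lemma}
\begin{proof}
In $K$-theory, Lemma \ref{lin} reads $\tilde c_i=2z_i-z_{i+1}$, with $\tilde c_i\in F^i$. By (\ref{rel}), the classes
\[ e_2=e^2,\qquad e_4=ec_3-e^4,\qquad 2e_3^2=c_6+c_2c_4-c_1c_5\]
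are rational. Choose $\tilde e\in F^1$ lifting $e$ and $w\in F^4$ lifting $ec_3-e^4$. Put
\[ f=\tilde c_2-2\tilde e^2\in F^2\cap\bar F^3,\qquad
g=\tilde c_4-2w\in F^4\cap\bar F^5.\]
The classes of $f$ and $g$ in $CH^*(\bar Y)/2$ are $e_3$ and $e_5$. Together with $e_1$, they generate this ring.

It follows that $\bar F^7$ is spanned by the monomials $\tilde e^if^jg^n$ with $i+3j+5n\ge7$. Such a monomial lies in $F^{i+2j+4n}$. The only one with $i+2j+4n\le5$ is $\tilde ef^2$. Therefore
\[ \bar F^7\subset F^6+\bZ_{(2)}\tilde ef^2.\]

Now $f\tilde c_3\in\bar F^6$. Its class in $CH^6(\bar Y)$ is $(e_3+2w')\cdot2e_3$ for some $w'\in CH^3(\bar Y)$. This class is rational, because $2e_3^2$, $2e_3$ and $2w'$ are. (The group $CH^3(\bar Y)$ has the basis $e_3,e^3$.) Hence
\[ f\tilde c_3\in F^6+\bar F^7\subset F^6+\bZ_{(2)}\tilde ef^2.\]
Since $f$ represents $\varphi(\beta)$, this is the assertion.
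\end{proof}

Let $\nu'$ be the $7$-dimensional pure part of an anisotropic $3$-fold Pfister form $\nu$. Let $Y_\nu$ be the maximal orthogonal Grassmannian of $\nu'$. By triality, $Y_\nu$ is isomorphic to the quadric $\nu=0$.

\begin{lemma}\label{seven}
The classes $c_2$ and $c_3$ are nonzero in $CH^*(Y_\nu)/(2,e)$.
\end{lemma}
\begin{proof}
Suppose $c_3=2w+ew'$. On the split form, $CH^2$ has the basis $e^2$ and $CH^3$ has the basis $e_3,e^3$. So $2e_3=2w+ne^3$ there, and $n$ must be even. Then $e_3$ is rational, and so is the point class $e_3e^3$. This contradicts Springer's theorem.

The ideal $(e)\subset CH^*(Y_\nu)/2$ is stable under the first Steenrod operation, which sends $c_2$ to $c_1c_2+c_3$. So $c_2\notin(2,e)$ as well.
\end{proof}

\begin{lemma}\label{Cside}
The class $c_2c_3$ is nonzero in $CH^*(Y)/(2,e)$.
\end{lemma}
\begin{proof}
Let $\nu_1,\nu_2$ be $3$-fold Pfister forms whose six entries are independent indeterminates over $k$. The $14$-dimensional form $q=\nu_1'\perp-\nu_2'$ is Witt equivalent to $\nu_1\perp-\nu_2$. So it has trivial discriminant and trivial Clifford invariant. A nondegenerate $13$-dimensional subform of $q$ is therefore similar to the form of a $Spin(13)$-torsor. Let $Y'$ be its maximal orthogonal Grassmannian. By Lemma \ref{spec}, it suffices to prove the assertion on $Y'$.

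The variety $Y'$ is isomorphic to each component of the variety of $7$-dimensional isotropic subspaces of $q$. The two tautological bundles differ by a trivial line bundle.

Let $U_1,U_2$ be the tautological bundles on $Y_{\nu_1}\times Y_{\nu_2}$. The form induced by $q$ on $U_1^\perp/U_1\oplus U_2^\perp/U_2$ is a constant hyperbolic plane. Adding one of its isotropic lines to $U_1\oplus U_2$ defines a morphism
\[ Y_{\nu_1}\times Y_{\nu_2}\to Y'.\]
It pulls $c(U^\vee)$ back to $c(U_1^\vee)c(U_2^\vee)$, and $e$ back to $e\times1+1\times e$.

The motive of $Y_{\nu_2}$ is a sum of twists of its Rost motive. So Proposition \ref{rost} applies with $Z=Y_{\nu_1}$, and we get a ring map
\[ CH^*(Y')/(2,e)\to CH^*(Y_{\nu_1})/(2,e)\otimes CH^*(Y_{\nu_2})/(2,e).\]
Since $c_1=0$ in both factors, it sends $c_i$ to $c_i\otimes1+1\otimes c_i$ for $i=2,3$. The image of $c_2c_3$ has the component $c_2\otimes c_3$ in bidegree $(2,3)$. This is nonzero by Lemma \ref{seven}.
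\end{proof}

Pull-back from $Y$ to the flag bundle $X$ is injective on Chow groups and commutes with $\varphi$. Hence $\varphi$ is not injective on $CH^5(X)$ for $Spin(13)$.

\section{The theory $h^*(G/T)$ and the torsion index}

Let $\Lambda=\bZ_{(2)}[a_1,a_3]$, with $a_i$ of codimension $-i$. The curve $y^2+a_1xy+a_3y=x^3$ has a formal group law over $\Lambda$. By [Si], Chapter IV, its $2$-series and logarithm are
\begin{equation}\label{fgl}
[2](x)=2x-a_1x^2-7a_3x^4+...,\qquad
\log x=x+\tfrac{a_1}2x^2+\tfrac{a_1^2}3x^3+\tfrac{a_1^3+2a_3}4x^4+...
\end{equation}
Modulo $a_3$ the law is $x+y-a_1xy$. Put $h^*=\Omega^*\otimes_{\mathbb L}\Lambda$, where $\mathbb L$ is the Lazard ring. Then $h^*/a_3$ is connective $K$-theory $CK^*_{(2)}$, and $CK^*_{(2)}/a_1=CH^*_{(2)}$ ([Le-Mo], [Da-Le]).

From now on $G$ is simply connected. Let $A=h^*(\bar X)$. It is a free $\Lambda$-module, filtered by codimension with graded ring $CH^*(\bar X)\otimes\Lambda$. Let $A_0\subset A$ be the subring of rational classes. By (V1), its augmentation ideal $A_0^+$ is generated by the $c_1(L_\chi)$. We put
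\[ C=A/A_0,\qquad D=A/A_0^+A.\]
The augmentation ideal of $D$ is $D^+=C/A_0^+C$.

The following criterion is due to Petrov, Wohlschlager and Zolotarev ([Pe-Wo-Zo], \S3). We include its short proof.

\begin{lemma}\label{crit}
If $\varphi$ is injective, then multiplication by $a_3$ is injective on $C$.
\end{lemma}
\begin{proof}
Let $x\in CK^i(X)_{(2)}$ vanish on $\bar X$. It vanishes in $K(X)_{(2)}$ by (V3), so its class in $CH^i(X)_{(2)}$ is zero. Thus $x=a_1x'$, where $x'$ also vanishes on $\bar X$. Repeating this beyond the dimension of $X$ gives $x=0$.

Now suppose that $a_3z$ is the restriction of $x\in h^*(X)$. By the first part, $x=a_3x'$. Then $z$ is the restriction of $x'$.
\end{proof}

\begin{lemma}\label{todd}
Let $\kappa\in\Lambda$ be homogeneous, with $\kappa\equiv2^ia_1^j$ modulo $a_3$. If $\kappa\pt$ is rational, then the $2$-part of $t(G)$ divides $2^{i+j}$.
\end{lemma}
\begin{proof}
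The class $\kappa\pt$ is a $\bZ_{(2)}$-combination of classes $[Z\to X]$, with $Z$ smooth projective of dimension $j$. Push forward to the point and put $a_1=1$, $a_3=0$. This writes $2^i$ as a combination of the Todd genera $\chi(\mathcal O_Z)$.

The denominator of the $j$-th Todd polynomial has $2$-part $2^j$. So $2^j\chi(\mathcal O_Z)$ is a $\bZ_{(2)}$-combination of Chern numbers of $Z$. These are degrees of zero-cycles on $X$, and (V2) applies.
\end{proof}

Let $\hat\Lambda=\bZ_2[[v]]$, with maximal ideal $\fm=(2,v)$. We make it a $\Lambda$-algebra by $a_1\mapsto v$, $a_3\mapsto1$. Write $\hat A,\hat C,\hat D$ for the base changes and $\hat A_0$ for the image of $A_0\otimes\hat\Lambda$ in $\hat A$. The ring $\hat A_0$ is local.

Put $\bar D=\hat D/\fm\hat D$. It is graded modulo $3$. For the codimension filtration, $gr\bar D$ is a quotient of $P(y)$.

\begin{lemma}\label{loc}
A homogeneous element of $C$ that vanishes in $\hat C$ is killed by a power of $a_3$.
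\end{lemma}
\begin{proof}
The cokernel $M$ of $\Omega^*(X)\to MU^{2*}(G/T)$ is finitely presented by (V1), and the Landweber--Novikov operations act on it. By Landweber's theorem [La], it has a finite filtration whose quotients are shifts of $\mathbb L/I(p,n)$, where $I(p,n)=(p,v_1,...,v_{n-1})$ and $n\ge0$. Passing to periodic $K$-theory is exact on such modules, and it kills $M$ by (V3). So only $n\ge2$ occurs.

Hence $C=M\otimes\Lambda$ is killed by a power of $(2,a_1)$, and therefore $\hat C=C/(a_3-1)C$. A homogeneous element of $(a_3-1)C$ is killed by a power of $a_3$, as one sees by comparing homogeneous components.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose that $\hat D^+$ is a cyclic $\hat\Lambda$-module killed by $\kappa\in\hat\Lambda$. Then $\kappa\pt=0$ in $\hat C$.
\end{lemma}
\begin{proof}
By Nakayama's lemma, $\hat C\cong\hat A_0/\mathfrak c$ for an ideal $\mathfrak c$. Then $\hat D^+\cong\hat A_0/(\mathfrak c+\hat A_0^+)$, so $\kappa+\alpha\in\mathfrak c$ for some $\alpha\in\hat A_0^+$. Thus $\kappa+\alpha$ kills $\hat C$. But $\alpha\pt=0$ for reasons of dimension.
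\end{proof}

By Lemmas \ref{crit}--\ref{loc}, Theorem \ref{point} reduces to the equality $\kappa\pt=0$ in $\hat C$. Indeed, Lemma \ref{todd} shows in both cases that $\kappa\pt$ is not rational. For $E_8$ this uses Totaro's theorem that the $2$-part of $t(E_8)$ is $2^6$ [To1].

\section{The spin group $Spin(2\ell+1)$ with $\ell\ge8$}

Write $t(Spin(2\ell+1))=2^{r(\ell)}$. Totaro ([To2], Theorem 0.1) proved that
\begin{equation}\label{totaro}
r(\ell)\ge\ell-\Bigl[\log_2\Bigl(\tbinom{\ell+1}2+1\Bigr)\Bigr],\qquad r(8)=4,\qquad r(16)=10.
\end{equation}

By (\ref{fgl}) and the Weierstrass preparation theorem,
\[ [2](x)/x=(unit)\cdot(x^3+w_1x^2+w_2x+w_3)\quad in\ \hat\Lambda[[x]],\]
with $w_i\in\fm$. Here $w_3$ is a unit times $2$, and $w_2$ is a unit times $v$ modulo $2$. So $w_2,w_3$ are regular parameters of $\hat\Lambda$.

We pull the classes $z_i$ of \S5 back to $\bar X$ and regard them as elements of $\hat D^+$.

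\begin{lemma}\label{rec}
The $\hat\Lambda$-module $\hat D^+$ is generated by $z_3$, and
\[ z_{i+3}+w_1z_{i+2}+w_2z_{i+1}+w_3z_i=0\quad in\ \hat D^+\quad for\ all\ i\ge1.\]
\end{lemma}
\begin{proof}
The classes $\tilde c_i$ lie in $A_0^+$. So by Lemma \ref{lin}, the linear map $\hat\Lambda[[x]]\to\hat D^+$ with $x^{i-1}\mapsto z_i$ kills the ideal generated by $[2](x)/x$. This gives the recursion.

Modulo $\fm$, the recursion says that $z_i=0$ for $i\ge4$. The ring $P(y)$ is generated by the $e_i$, with $e_1=0$ and $e_i^2=e_{2i}$. In $gr\bar D$ we therefore have $e_2=e_1^2=0$ and $e_3^2=e_6=0$. So $1$ and $z_3$ span $\bar D$, and Nakayama's lemma applies.
\end{proof}

{\bf Remark.} The algebraic Morava $K$-theory of split orthogonal groups is computed in [Ge-La-Pe-Se]. What we need here is its deformation over $\hat\Lambda$.

Write $z_1=\mu_{-2}z_3$ and $z_2=\mu_{-1}z_3$. Put $\mu_0=1$ and
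\[ \mu_n=-w_1\mu_{n-1}-w_2\mu_{n-2}-w_3\mu_{n-3}\qquad(n\ge1).\]
Then $z_{n+3}=\mu_nz_3$ for all $n$. For $m\ge3$ define
\[ I_m=(\mu_n\ |\ n\ge m-2)\subset\hat\Lambda.\]
Since $z_i=0$ for $i>\ell$, the ideal $I_\ell$ kills $\hat D^+$. The recursion gives
\begin{equation}\label{step}
2I_m\subset I_{m+1}\subset I_m.
\end{equation}

Let $\cW_n$ be the ideal generated by the $w_2^iw_3^j$ with $2i+3j\ge n$. The associated graded ring is $\bZ/2[x,y]$, where $x$ has weight $2$ and $y$ has weight $3$. We have $w_1\in\cW_2$ and $2^j\in\cW_{3j}$.

By induction on $n\ge0$, the element $\mu_n$ lies in $\cW_n$, whatever $\mu_{-1}$ and $\mu_{-2}$ are. Its class $g_n$ in $\cW_n/\cW_{n+1}$ is given by
\[ \sum_{n\ge0} g_ns^n=(1+xs^2+ys^3)^{-1}.\]
These polynomials are familiar from the cohomology of oriented Grassmannians of $3$-planes [Fu]. Squaring the series gives
\begin{equation}\label{double}
g_{2n}=g_n^2+xg_{n-1}^2,\qquad g_{2n+3}=yg_n^2.
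\end{equation}

Put $J_m=(g_n\ |\ n\ge m-2)$. Suppose that $J_m$ contains all forms of weight at least $d$. Then $\cW_d\subset I_m+\cW_n$ for every $n$. By Krull's intersection theorem, $\cW_d\subset I_m$.

\begin{lemma}\label{base}
We have $2^3\in I_9$, $2^4\in I_{11}$ and $2^9\in I_{19}$. For $t\ge5$ we have $2^{2^t-2t-1}\in I_{2^t}$.
\end{lemma}
\begin{proof}
Start from $g_0,...,g_4=1,0,x,y,x^2$. By (\ref{double}) we get $g_5=0$ and
\begin{gather*}
g_7=x^2y,\qquad g_9=y^3,\qquad g_{10}=x^5,\qquad g_{11}=x^4y,\\
g_{17}=x^4y^3,\qquad g_{21}=y^7,\qquad g_{22}=x^{11}+x^8y^2,\qquad g_{23}=x^{10}y.
\end{gather*}

The ideal $J_9$ contains $x^2y$, $y^3$ and $x^5$, hence every monomial of weight at least $9$. So $2^3\in\cW_9\subset I_9$.

The ideal $J_{11}$ contains $y^3$, $x^5$ and $x^4y$, hence every monomial of weight at least $13$. So $\cW_{13}\subset I_{11}$. As $w_3^4\equiv w_3\mu_9$ modulo $\cW_{13}$, we get $2^4\in I_{11}$.

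The ideal $J_{19}$ contains $x^4y^3$, $y^7$, $x^{10}y$ and $x^{13}=x^2g_{22}+yg_{23}$. So it contains every monomial of weight at least $25$, and $2^9\in\cW_{25}\subset I_{19}$.

Finally, $g_{2^t-3}=0$ by (\ref{double}). The polynomials $g_{2^t-2}$ and $g_{2^t-1}$ have no common zero except the origin. Indeed, at a common zero with $y\ne0$, the recursion run backwards would give $g_0=0$. For $y=0$, the polynomial $g_{2^t-2}$ is a power of $x$. So these two elements of $J_{2^t}$ form a regular sequence. The quotient by them has top weight
\[ (2^t-2)+(2^t-1)-5=2^{t+1}-8.\]
Hence $2^j\in I_{2^t}$ whenever $3j\ge2^{t+1}-7$. For $t\ge5$, this holds with $j=2^t-2t-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point} for the spin groups]
By Lemma \ref{base} and (\ref{step}), the ideal $I_\ell$ contains $2^j$ for the $j$ in the second row below. The third row comes from (\ref{totaro}). In the last column $t\ge5$.
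\[\begin{array}{c|cccccc}
\ell&8,9&10&[11,15]&[16,19]&[20,31]&[2^t,2^{t+1}-1]\\ \hline
j&3&4&\ell-7&9&\ell-10&\ell-2t-1\\
r(\ell)\ge&4&5&\ell-6&10&\ell-8&\ell-2t
\end{array}\]
In every case $j<r(\ell)$, so $\kappa=2^{r(\ell)-1}$ kills $\hat D^+$. By Lemmas \ref{rec} and \ref{cyclic}, $\kappa\pt=0$ in $\hat C$.
\end{proof}

\section{The case $G=E_8$ and $p=2$}

We recall from [Mi-To] (see also [Ya1], \S11) that
\[ H^*(E_8;\bZ/2)=\bZ/2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)
\otimes\textstyle\bigwedge(x_{17},x_{23},x_{27},x_{29}).\]
The subring $P(y)$ is generated by $y_1=x_3^2$, $y_2=x_5^2$, $y_3=x_9^2$ and $y_4=x_{15}^2$. The Steenrod squares satisfy
\[ x_5=Sq^2x_3,\qquad x_9=Sq^4x_5,\qquad x_{17}=Sq^8x_9.\]
The ideal $(x_3,x_5,x_9,x_{17})$ is stable under the squares. Modulo this ideal,
\[ Sq^4x_{23}=x_{27},\qquad Sq^2x_{27}=x_{29},\qquad Sq^1x_{29}=x_{15}^2.\]

\begin{lemma}\label{mono}
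Let $u\in A$ be an element of codimension zero. Suppose that $u-1$ has filtration $3$, and that the image of its leading term in $P(y)$ is $y_1$ after putting $a_1=0$ and $a_3=1$. Then $1,u,u^2,u^3$ span $\bar D$.
\end{lemma}
\begin{proof}
\emph{Step 1: $\dim\bar D\le4$.}
We have $Q_2=Sq^7+Sq^6Sq^1+Sq^5Sq^2+Sq^4Sq^2Sq^1$. The formulas above give
\[ Q_2x_3=y_2,\qquad Q_2x_5=y_1^2,\qquad Q_2x_{23}\equiv y_4\ \ mod\ (y_1,y_2,y_3).\]
In $\bar D$ we have $v_0=v_1=0$ and $v_2=1$, and the classes $\tilde b$ of Lemma \ref{trans} vanish. The terms $v_ny(n)$ with $n\ge3$ have higher filtration than $y(2)$. So these three values of $Q_2$ vanish in $gr\bar D$. Therefore $gr\bar D$ is generated by $y_1$ and $y_3$, both of square zero.

\emph{Step 2: $\bar D$ is generated by one element.}
The virtual bundle $V$ of (\ref{V}) has $c_1=c_2=0$ on $G/T$. So it is classified by a map $G/T\to BU\langle6\rangle$. Since $c_2(V)=-b_1$ on $BT$, the induced map from $G$ to the fiber $K(\bZ,3)$ of $BU\langle6\rangle\to BSU$ classifies $\pm x_3$.

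Let $\mathcal K$ be a Morava $K$-theory of height two. The ring $\mathcal K^*(K(\bZ,3))$ is a power series ring in one variable ([Ra-Wi]; [Jo-Wi] for $p=2$). It is the quotient of $\mathcal K^*(BU\langle6\rangle)$ by the closed ideal generated by the Chern classes [An-St]. All formal group laws of height two become isomorphic over $\bar{\mathbb F}_2$, so this applies to our law modulo $\fm$. The Chern classes of $V$ lie in $A_0^+$. Hence the image of $\mathcal K^*(BU\langle6\rangle)$ in $\bar D$ is generated by one element.

The ring $H^*(BU\langle6\rangle;\bZ/2)$ is concentrated in even degrees, and its image in $H^*(K(\bZ,3);\bZ/2)$ consists of the squares ([Sto]; see also [An-Ho-St]). So its Atiyah--Hirzebruch spectral sequence collapses. Consequently the image in $\bar D$ contains elements with leading terms $x_3^2=y_1$ and $(Sq^4Sq^2x_3)^2=y_3$. By Step 1, this image is all of $\bar D$.

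\emph{Step 3: $u-1$ is a generator.}
The ideal $\bar D^+$ has filtration $3$, so its square has filtration $6$. Thus it suffices to see that $y_1\ne0$ in $gr\bar D$.

Consider an element of the kernel of $\hat A/\fm\hat A\to\bar D$ of degree $0$ modulo $3$. It has the form $\sum c_1(L_{t_i})\alpha_i$, with $\alpha_i$ of degree $2$ modulo $3$. Each $\alpha_i$ then has filtration at least $2$. So the term of codimension $3$ of this element lies in $(t_1,...,t_8)$, and it cannot be $y_1$.
\end{proof}

We construct $u$ with modular forms. Up to conventions, it compares the $\sigma$-orientation of [An-Ho-St] with the given complex orientation, but we only need explicit formulas. Let $q=e^{2\pi i\tau}$, and let $\sE_2,\sE_4,\sE_6$ be the normalized Eisenstein series. Identify
\[ a_1=\sum_{m,n\in\bZ}q^{m^2+mn+n^2}=1+6q+...,\qquad
a_3=\frac{\eta(3\tau)^9}{\eta(\tau)^3}=q+...\]
Then $\Lambda\otimes\bQ$ is the ring of modular forms for $\Gamma_1(3)$ with rational $q$-expansion. The monomial $a_1^ia_3^j$ begins with $q^j$. So we have the following principle.

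\smallskip
$(*)$ \emph{A homogeneous element of $\Lambda\otimes\bQ$ whose $q$-expansion lies in $\bZ_{(2)}[[q]]$ belongs to $\Lambda$.}
\smallskip

Comparing first coefficients gives
\begin{equation}\label{E4}
\sE_4(\tau)=a_1^4+216a_1a_3,\qquad \sE_4(3\tau)=a_1^4-24a_1a_3.
\end{equation}
In particular $\kappa=a_1\sE_4(\tau)$.

The invariants $c_4,c_6$ of our curve are $\sE_4(3\tau)$ and $-\sE_6(3\tau)$. So over $\bZ_{(2)}[[q]]$ it is isomorphic to the Tate curve with parameter $q^3$, by a change of variables preserving the invariant differential. Hence the exponential $\varepsilon(s)=s+...$ of our formal group law lies in $\bZ_{(2)}[[q]][[e^s-1]]$.

We compare $\varepsilon$ with the $\sigma$-function
\[ \sigma(s)=(1-e^{-s})\prod_{n\ge1}\frac{(1-q^ne^s)(1-q^ne^{-s})}{(1-q^n)^2}
=s\exp\Bigl(-\frac s2+\frac{\sE_2s^2}{24}+\sum_{j\ge2}\gamma_{2j}s^{2j}\Bigr).\]
Here $\gamma_{2j}$ is a rational multiple of the Eisenstein series of weight $2j$. The quotient $\rho=\varepsilon/\sigma$ is a unit of $\bZ_{(2)}[[q]][[e^s-1]]$. It has the form
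\[ \rho(s)=\exp\Bigl(\frac s2-\frac{\sE_2s^2}{24}+\sum_{j\ge1}m_js^j\Bigr),\]
with $m_j\in\Lambda\otimes\bQ$ of weight $j$. By (\ref{fgl}), $m_3=-a_3/2$.

With the notation of (\ref{V}), put
\[ \mathcal U=\prod_\chi\rho(\chi)^{n_\chi}
=\exp\Bigl(-\frac{\sE_2b_1}{12}\Bigr)\exp\Bigl(\sum_{j\ge2}m_jp_j\Bigr).\]
This is a unit of $\bZ_{(2)}[[q]][[\varepsilon(t_1),...,\varepsilon(t_8)]]$. We identify $A\otimes\bQ$ with $H^*(G/T;\bQ)\otimes\Lambda$ in such a way that $c_1(L_\chi)=\varepsilon(\chi)$.

\begin{lemma}\label{unit}
The element $u=\exp(\sum_{j\ge3}m_jp_j)\in A\otimes\bQ$ lies in $A$ and satisfies the hypothesis of Lemma \ref{mono}.
\end{lemma}
\begin{proof}
On $G/T$ we have $p_2=2b_1=0$. So the $q$-expansion of $u$ is the image of $\mathcal U$, which comes from $A\otimes_\Lambda\bZ_{(2)}[[q]]$. Apply $(*)$ to the coordinates of $u$ in a homogeneous basis of $A$. This gives $u\in A$. The leading term of $u-1$ is $-a_3\cdot p_3/2$, and Lemma \ref{pthree} applies.
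\end{proof}

Let $z$ vary in the complex Lie algebra of $T$, so that $b_1(z)=(z,z)/2$. Let $\lambda$ run over the $E_8$ lattice. We use holomorphic Jacobi forms
\[ \Theta(\tau,z)=\sum c(n,\lambda)q^ne^{(\lambda,z)}\]
of weight $w$ and index $j$ for $\Gamma_1(3)$, as in [Ei-Za] and [Wa]. With this scaling of $z$, the modular transformation law is
\[ \Theta\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)
=(c\tau+d)^w\exp\Bigl(\frac{jc\,b_1(z)}{2\pi i(c\tau+d)}\Bigr)\Theta(\tau,z).\]

\begin{lemma}\label{jacobi}
Let $\Theta$ be such a form of index $j$. Suppose that it is invariant under the Weyl group and that all $c(n,\lambda)$ lie in $\bZ_{(2)}$. Then $\Theta(\tau,0)u^j\in A_0$.
\end{lemma}
\begin{proof}
By the transformation law of $\sE_2$, the Taylor coefficients of degree $d$ of $\Theta\exp(-j\sE_2b_1/12)$ are modular forms of weight $w+d$. So the same holds for $\Theta\,\mathcal U^j$.

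Expand $\Theta\,\mathcal U^j$ in the variables $\varepsilon(t_i)$. The coefficients are still homogeneous elements of $\Lambda\otimes\bQ$. They have $2$-integral $q$-expansions, because both $\Theta$ and $\mathcal U$ lie in $\bZ_{(2)}[[q]][[\varepsilon(t_1),...,\varepsilon(t_8)]]$. By $(*)$, the series $\Theta\,\mathcal U^j$ belongs to $h^*(BT)$. So its image in $A$ is rational.

Weyl invariant polynomials of positive degree vanish in $H^*(G/T;\bQ)$. Hence this image is $\Theta(\tau,0)u^j$.
\end{proof}

\begin{lemma}\label{three}
For $j=1,2,3$ there is a form $\Theta_j$ as in Lemma \ref{jacobi}, of index $j$, with $\Theta_j(\tau,0)=\kappa$.
\end{lemma}
\begin{proof}
Put
\[ \theta=\sum_\lambda q^{(\lambda,\lambda)/2}e^{(\lambda,z)},\qquad
\theta_{n,r}=\sum_{(\lambda,\lambda)/2\,\equiv\,r\ (n)}q^{(\lambda,\lambda)/2n}e^{(\lambda,z)}.\]
The theta function $\theta$ has level one, weight $4$ and index $1$, and its value at $z=0$ is $\sE_4$. Take $\Theta_1=a_1\theta$.

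The Hecke transform $8\theta(2\tau,2z)+\theta_{2,0}$ has level one, weight $4$ and index $2$ ([Ei-Za], [Wa]). Its value at $z=0$ has constant term $9$, so it is $9\sE_4$. Take $\Theta_2$ to be $a_1/9$ times this form.

The function $\theta(3\tau,3z)$ has weight $4$ and index $3$ for $\Gamma_0(3)$. The function $\theta_{3,2}$ is a linear combination of the $\theta((\tau+i)/3,z)$, so it has weight $4$ and index $3$ for $\Gamma(3)$. The series
\[ \delta=\eta(3\tau)^3/\eta(\tau)\in q^{1/3}(1+q\bZ[[q]])\]
is one third of the theta series of a nontrivial coset of the $A_2$ lattice in its dual. So it is a form of weight $1$ for $\Gamma(3)$.

The product $\delta\theta_{3,2}$ involves only integral powers of $q$. Hence it is a form for $\Gamma_1(3)$. There are $2160$ vectors with $(\lambda,\lambda)=4$. So its value at $z=0$ is a form of weight $5$ beginning with $2160q$, namely $2160a_1^2a_3$. Take
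\[ \Theta_3=a_1\theta(3\tau,3z)+\tfrac19\,\delta\theta_{3,2}.\]
By (\ref{E4}), $\Theta_3(\tau,0)=a_1\sE_4(3\tau)+240a_1^2a_3=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point} for $E_8$]
By Lemmas \ref{mono} and \ref{unit} and Nakayama's lemma, the $\hat A_0$-module $\hat C$ is generated by $u,u^2,u^3$. By Lemmas \ref{jacobi} and \ref{three}, the element $\kappa$ kills each of these generators. So $\kappa\hat C=0$. In particular, $\kappa\pt=0$ in $\hat C$.
\end{proof}

\section{Products of simple groups}

For a product we use the product of versal torsors. Then $X_{G\times H}$ maps to $X_G$ and to $X_H$, and pull-back commutes with $\varphi$.

\begin{prop}\label{prod}
Let $G$ and $H$ be simply connected, simple and non-special. Then $\varphi$ is not injective on $CH^5(X_{G\times H})$.
\end{prop}
\begin{proof}
We localize at $2$. Let $f_G\in K(X_G)$ be the class of the virtual bundle (\ref{V}). It lies in $F^2$, where it represents $\varphi(b_1)$. It also lies in $\bar F^3$, where it represents $p_3/6$. By Lemma \ref{pthree} and (V1), the class $p_3/6$ is not rational, so $f_G\notin F^3$. The class $\varphi(b_1)$ is torsion, because it vanishes on $\bar X_G$. Let its order be $2^r$, so that $r\ge1$.

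Define $f_H$ in the same way. After exchanging $G$ and $H$, we may assume that $2^rf_H\in F^3$. Choose $w_G\in CH^3(X_G)$ and $w_H\in CH^3(X_H)$ that $\varphi$ maps to the classes of $2^rf_G$ and $2^rf_H$. Put
\[ \zeta=b_1(G)\times w_H-w_G\times b_1(H).\]
Then $\varphi(\zeta)$ is the class of $f_G\cdot2^rf_H-2^rf_G\cdot f_H=0$.

To see that $\zeta\ne0$, pull back along a homomorphism $G_2\to H$ of Dynkin index one. By Theorem \ref{kun}, the image of $\zeta$ lies in $CH^*(X_G)\otimes CH^*(X_{G_2})$. Its component of bidegree $(2,3)$ is $b_1(G)\otimes w$, where $w$ is the image of $w_H$. On $\bar X_{G_2}$ we have $w=2^r\cdot p_3/6$.

Choose a homomorphism $\psi:CH^3(\bar X_{G_2})\to\bZ_{(2)}$ lifting the projection onto the part $\bZ/2$ of $P(y)$ in codimension $3$. By (V1), $\psi$ is even on rational classes. By Lemma \ref{pthree}, it is odd on $p_3/6$. So $\psi/2$ is defined on $CH^3(X_{G_2})$ and sends $w$ to a unit times $2^{r-1}$. Then $id\otimes\psi/2$ sends our component to a unit times $2^{r-1}b_1(G)$. This is nonzero by the choice of $r$.
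\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Torsors under special groups are trivial. So $X_G$ is the product of $X_{G'}$ with a split flag variety, and $\varphi$ is bijective for $G$ exactly when it is bijective for $G'$. For the listed groups it is bijective by [Ka1] and [Ka3].

Conversely, suppose that $\varphi$ is not injective for a group $G_1$. Then it is not injective for any product $G_1\times H$. Indeed, $CH^*(X_{G_1})\to CH^*(X_{G_1\times H})$ has a retraction by Lemma \ref{spec}. So Proposition \ref{prod} settles the case where $G'$ has at least two simple factors.

It remains to consider $G'=E_8$ and $G'=Spin(m)$ with $m\ge13$. The group $E_8$ is covered by Theorem \ref{point}. For the spin groups we may assume $m=2\ell+1$, by [Ba-Ka], Proposition 2.16. The case $\ell=6$ follows from Theorem \ref{thirteen}. The case $\ell=7$ is part of the main theorem of [Pe-Wo-Zo]. The cases $\ell\ge8$ follow from Theorem \ref{point}.
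\end{proof}

\end{document}
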